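\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[On Traces and Grouplike Elements]
{On Traces and Grouplike Elements in Non-semisimple Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Main theorems}

Two questions on non-semisimple Hopf algebras have, to our
knowledge, been open for more than twenty years. (All Hopf algebras
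below are complex and finite dimensional, and $S$ denotes the
antipode.)

The first concerns the even powers of $S$. Larson and Radford
\cite{lr1}, \cite{lr2} proved that $\Tr(S^2)=0$ unless $S^2=\id$.
Radford and Schneider \cite{rs} showed that in many cases one has,
more generally,
\begin{equation}\label{vt}
\Tr(S^{2m})=0\quad\text{whenever}\quad S^{2m}\ne \id .
\end{equation}
If $S^2$ has order $N$, then (\ref{vt}) says that all $N$-th roots
of unity have the same multiplicity as eigenvalues of $S^2$. The
question is whether every Hopf algebra satisfies (\ref{vt}).

The second concerns grouplike elements. A Hopf algebra $H$ is called
{\em biperfect} if neither $H$ nor $H^*$ has a grouplike element
other than $1$. Etingof, Gelaki, Guralnick and Saxl \cite{eggs}
found the first nontrivial example, which is semisimple, and asked
whether there is a non-semisimple one.

Both questions are tied to the method used by Ng \cite{n} in
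dimension $p^2$ and by Etingof and Gelaki \cite{eg} in dimension
$pq$, where the classification was recently completed by Zhen, Liu
and Yu \cite{zly}. The idea of \cite{eg} is that, over a
non-semisimple Hopf algebra, an isomorphism from a projective module
to its double dual has trace zero, so that its eigenvalues give a
vanishing sum of roots of unity. This yields (\ref{vt}) when $N$ is
prime, and it excludes non-semisimple biperfect Hopf algebras of odd
dimension. We settle both questions by explicit constructions in the cases
which this argument leaves open.

\begin{theorem}\label{main1}
(i) Let $N>1$ and $m$ be integers. The equality $\Tr(S^{2m})=0$
holds in every Hopf algebra in which $S^2$ has order $N$ if and only
if $m$ is coprime to $N$. In particular, all such Hopf algebras
satisfy (\ref{vt}) if and only if $N$ is prime.

(ii) Property (\ref{vt}) fails for a Hopf algebra of dimension $48$.
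For each prime $p$, it also fails for a Hopf algebra whose dimension
is a power of $p$.
\end{theorem}

\begin{theorem}\label{main2}
There exists a non-semisimple biperfect Hopf algebra.
\end{theorem}

Thus the only traces $\Tr(S^{2m})$ whose vanishing is forced by the
order of $S^2$ are the Galois conjugates of $\Tr(S^2)$. It is also
asked in \cite{eggs} whether there is a biperfect Hopf algebra of
odd dimension $>1$. It would have to be semisimple, and we do not
treat this question.

\section{Proof of Theorem \ref{main1}}

We begin with the trace argument, which is due to Lorenz \cite{l}
and is used in this form in \cite{eg}.

\begin{lemma}\label{trace}
Let $P$ be a finite dimensional projective module over a
non-semisimple Hopf algebra $H$, and let $\phi:P\to P$ be a linear
map such that $\phi(xv)=S^2(x)\phi(v)$ for $x\in H$, $v\in P$. Then
$\Tr(\phi)=0$.
\end{lemma}

\begin{proof}
View $\phi$ as a module map $P\to P^{**}$. The composition
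$$
\C\to P\otimes P^*\to P^{**}\otimes P^*\to\C
$$
of the coevaluation, $\phi\otimes\id$ and the evaluation is
multiplication by $\Tr(\phi)$. If this number were nonzero, the
trivial module would be a direct summand of the projective module
$P\otimes P^*$, and $H$ would be semisimple.
\end{proof}

\begin{corollary}\label{coprime}
If $S^2$ has order $N>1$ and $m$ is coprime to $N$, then
$\Tr(S^{2m})=0$.
\end{corollary}

\begin{proof}
Semisimple Hopf algebras have $S^2=\id$ (\cite{lr1}, \cite{lr2}), so
Lemma \ref{trace} applies to $P=H$ and $\phi=S^2$. Hence the
eigenvalues of $S^2$, which are $N$-th roots of unity, add up to
zero. Now apply the automorphism of $\mathbb Q(e^{2\pi i/N})$ which
raises $e^{2\pi i/N}$ to the $m$-th power.
\end{proof}

For prime $N$, a vanishing sum of $N$-th roots of unity contains all
of them equally often. For composite $N$, it may consist of cosets
of a proper subgroup, taken with different multiplicities. We will
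produce such sums by means of the following lemma.

\begin{lemma}\label{crit}
Let $L$ be a Hopf subalgebra of $H$, and let $w\in H$ be an
invertible element such that $H=\bigoplus_{j=0}^{r-1}Lw^j$, where
$r\ge 2$. Suppose that $S^{2m}$ is the identity on $L$, and that
$$
S^{2m}(w^j)=c_jw^j,\qquad 1\le j\le r-1,
$$
for grouplike elements $c_j\ne 1$ of $L$. Then $S^{2m}\ne\id$ and
$\Tr(S^{2m})=\dim(L)$.
\end{lemma}

\begin{proof}
For $y\in L$ and $j\ge 1$ we have $S^{2m}(yw^j)=yc_jw^j$. So
$S^{2m}\ne \id$, and its trace on $Lw^j$ is the trace of right
multiplication by $c_j$ on $L$. By the Nichols-Zoeller theorem
\cite{nz}, $L$ is free over the group algebra of
$\langle c_j\rangle$, so this trace is zero. The summand $L$
contributes $\dim(L)$.
\end{proof}

Our first examples are given by generators and relations. Fix an
integer $n\ge 3$. Let $U$ be the algebra generated by $K,E,F$ with
relations
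$$
K^{2n}=1,\quad KE=-EK,\quad KF=-FK,\quad E^2=F^2=0,
$$
$$
EF-FE=K-K^{-1}.
$$
Up to rescaling $F$, this is the quotient of $U_q(\mathfrak{sl}_2)$,
$q=\sqrt{-1}$, by the ideal generated by the central elements $E^2$,
$F^2$, $K^{2n}-1$. By the PBW theorem it has dimension $8n$. It is a
Hopf algebra, in which $K$ is grouplike and
$$
\Delta(E)=E\otimes 1+K\otimes E,\qquad
\Delta(F)=F\otimes K^{-1}+1\otimes F,
$$
$$
S(E)=-K^{-1}E,\qquad S(F)=-FK.
$$
The formulas $\gamma(K)=K^{-1}$, $\gamma(E)=E$, $\gamma(F)=-F$
define an algebra automorphism of $U$ of order $2$. Let
$H_n=U\oplus Uw$ be the corresponding smash product, so that $w^2=1$
and $wyw=\gamma(y)$ for $y\in U$. Set
$$
\Theta=1\otimes 1-F\otimes E.
$$

\begin{proposition}\label{small}
The formulas $\Delta(w)=\Theta(w\otimes w)$, $\varepsilon(w)=1$ make
$H_n$ a Hopf algebra of dimension $16n$, which contains $U$ as a
Hopf subalgebra. One has $S^2(y)=KyK^{-1}$ for all $y\in H_n$.
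\end{proposition}

\begin{proof}
Let $\bar\Delta=(\gamma\otimes\gamma)\Delta\gamma:U\to U\otimes U$.
Then $\bar\Delta(K)=K\otimes K$ and
$$
\bar\Delta(E)=E\otimes 1+K^{-1}\otimes E,\qquad
\bar\Delta(F)=F\otimes K+1\otimes F.
$$
The element $\Theta$ commutes with $K\otimes K$, and
\begin{align*}
\Delta(E)\Theta-\Theta\bar\Delta(E)&=(K-K^{-1}-EF+FE)\otimes E=0,\\
\Delta(F)\Theta-\Theta\bar\Delta(F)&=F\otimes(K^{-1}-K-FE+EF)=0.
\end{align*}
Hence $\Delta(y)\Theta=\Theta\bar\Delta(y)$ for all $y\in U$, that
is, $\Delta(w)\Delta(y)=\Delta(\gamma(y))\Delta(w)$. Moreover,
$$
\Delta(w)^2=(1\otimes 1-F\otimes E)(1\otimes 1+F\otimes E)
=1\otimes 1.
$$
So $\Delta$ extends to an algebra map $H_n\to H_n\otimes H_n$.

Coassociativity on $w$ amounts to the equality of
$(\Delta\otimes\id)(\Theta)(\Theta\otimes 1)$ and
$(\id\otimes\Delta)(\Theta)(1\otimes\Theta)$. These two elements are
obtained by adding to
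$$
1\otimes1\otimes 1-F\otimes E\otimes 1-1\otimes F\otimes E
$$
the terms $F\otimes(FE-K^{-1})\otimes E$ and
$F\otimes(EF-K)\otimes E$, respectively, so they are equal. The
counit axiom is clear. Thus $H_n$ is a bialgebra.

Write $\Theta=\sum\Theta'\otimes\Theta''$ and put
$Q=\sum S(\Theta')\Theta''=1+FKE$. Since $(FKE)^2=(K^2-1)FKE$, the
element $Q$ has inverse $1-K^{-2}FKE$. Extend $S$ from $U$ to $H_n$
by $S(yw)=wQ^{-1}S(y)$, $y\in U$. For $z=yw$ we get
$$
\sum S(z_{(1)})z_{(2)}
=wQ^{-1}\sum S(\Theta')S(y_{(1)})y_{(2)}\Theta''w=\varepsilon(z)1.
$$
So $S$ is a left inverse of $\id$ in the finite dimensional
convolution algebra $\End(H_n)$, and therefore is an antipode.

Finally, $S^2(K)=K$, $S^2(E)=-E$ and $S^2(F)=-F$. Also,
$$
\gamma(Q)S(Q)=(1+K^{-1}FE)(1-K^{-1}EF)=1-K^{-1}(EF-FE)=K^{-2}.
$$
Therefore
$$
S^2(w)=S(Q)^{-1}wQ^{-1}=(\gamma(Q)S(Q))^{-1}w=K^2w=KwK^{-1}.
$$
Thus $S^2$ agrees with conjugation by $K$ on all the generators.
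\end{proof}

\begin{corollary}\label{48}
In $H_n$ one has $S^4\ne\id$ and $\Tr(S^4)=8n$. In particular,
(\ref{vt}) fails for the $48$-dimensional Hopf algebra $H_3$.
\end{corollary}

\begin{proof}
The map $S^4$ is the identity on $U$, and $S^4(w)=K^4w$. Since
$n\ge 3$, we have $K^4\ne 1$. So Lemma \ref{crit} applies with $L=U$
and $r=m=2$.
\end{proof}

\begin{remark}
One can see on the projective modules of $H_3$ why Lemma \ref{trace}
does not extend to $S^4$. Let $\omega=e^{2\pi i/3}$. The algebra $U$
is the product of three $8$-dimensional algebras, on which $K^2$
equals $1$, $\omega$, $\omega^2$. For each $\lambda$ with
$\lambda^2=\omega^{\pm1}$ there is a simple $U$-module with basis
$v,Fv$, where $Ev=0$ and $Kv=\lambda v$, and these four modules are
pairwise non-isomorphic. So each of the last two factors is
${\rm Mat}_2(\C)\times{\rm Mat}_2(\C)$, and they are interchanged by
$\gamma$. Hence
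$$
H_3=H'\times{\rm Mat}_4(\C)\times{\rm Mat}_4(\C),
$$
where $\dim(H')=16$ and $K^2=1$ in $H'$. On each $4$-dimensional
simple projective module $P$, the isomorphism $K:P\to P^{**}$ has
eigenvalues $\pm\omega,\pm\omega^2$. Their sum is $0$, as Lemma
\ref{trace} requires, but the sum of their squares is $-2$. This
gives again $\Tr(S^4)=16+4+4=24$.
\end{remark}

To treat an arbitrary $N$, we need the following known facts. For an
invertible element $v$, we write $\Ad(v)$ for the map
$y\mapsto vyv^{-1}$.

\begin{theorem}\label{known}
(i) (\cite{m}, Theorem 2.3.4) Let $J=\sum J'\otimes J''$ be a twist
for a Hopf algebra $H$, i.e. an invertible element of $H\otimes H$
such that $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$
and
$$
(J\otimes 1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J).
$$
Then the algebra $H$ with coproduct $\Ad(J)\circ\Delta$ is a Hopf
algebra $H^J$. Its antipode is $\Ad(v)\circ S$, where
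$v=\sum J'S(J'')$.

(ii) (\cite{dr}) Let $(A,R)$ be a quasitriangular Hopf algebra,
$R=\sum R'\otimes R''$, and let $u=\sum S(R'')R'$. Then $R$ is a
twist, $u$ is invertible, $S(u)=\sum R'S(R'')$ and $S^2(u)=u$. The
element $g=uS(u)^{-1}$ is grouplike, and $S^4=\Ad(g)$.

(iii) (\cite{dr}, see also \cite{kar}) If $A=D(B)$ is the Drinfeld
double of $B$, then $g$ is the product of the distinguished
grouplike elements of $B$ and $B^*$ (or their inverses, depending on
conventions). These elements commute, and the order of $g$ is the
least common multiple of their orders.
\end{theorem}

From now on in this section, $N>1$ and $p$ is a {\bf prime divisor}
of $N$. Choose a positive multiple $t$ of $p$ such that
$t/\gcd(t,p-1)=N$; for instance, $t=N(p-1)$.

\begin{lemma}\label{double}
There is a quasitriangular Hopf algebra $A$ of dimension $(pt)^2$ in
which $S^2$ has order $p$ and $g=uS(u)^{-1}$ has order $N$.
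\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. Let $B$ be the
generalized Taft algebra generated by a grouplike element $a$ and an
element $x$, with
$$
a^t=1,\quad x^p=0,\quad ax=\zeta xa,\quad
\Delta(x)=x\otimes 1+a\otimes x.
$$
It has the basis $a^ix^j$, $0\le i<t$, $0\le j<p$. Put $A=D(B)$.
Since $S^2(x)=\zeta^{-1}x$, the order of $S^2$ is $p$ on $B$ and on
$B^{*{\rm cop}}$. These Hopf subalgebras generate $A$, so the order
is $p$ on $A$.

The element $\Lambda=(\sum_i a^i)x^{p-1}$ is a left integral of $B$,
with $\Lambda a=\zeta\Lambda$ and $\Lambda x=0$. So the
distinguished grouplike element of $B^*$ has order $p$. Let
$\lambda\in B^*$ be the coefficient of $x^{p-1}$ in the above basis.
Then for $b\in B$,
$$
(\lambda\otimes\id)\Delta(b)=\lambda(b)1,\qquad
(\id\otimes\lambda)\Delta(b)=\lambda(b)a^{p-1}.
$$
So the distinguished grouplike element of $B$ is $a^{p-1}$, which
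has order $N$. As $p$ divides $N$, the lemma follows from Theorem
\ref{known}(iii).
\end{proof}

\begin{proposition}\label{general}
For every $r\ge 2$ there is a Hopf algebra $H$ of dimension
$r(pt)^{2r}$ in which $S^2$ has order $N$, and
$\Tr(S^{2m})=\dim(H)/r$ for all $m$ divisible by $p$ but not by $N$.
\end{proposition}

\begin{proof}
Let $(A,R)$ be as in Lemma \ref{double}. For $y\in A$ and
$i\in\Z_r$, let $y_i\in A^{\otimes r}$ denote $y$ placed in the
$i$-th factor. Let $H_0=A^{\otimes r}\rtimes\C[\Z_r]$, where the
generator $w$ of $\Z_r$ is grouplike and $wy_iw^{-1}=y_{i+1}$.
Denote the antipode of $H_0$ by $S_0$. The element
$J=\sum R'_1\otimes R''_1$ is a twist for $H_0$, and we set
$H=H_0^J$. Then $L=A^{\rm cop}\otimes A^{\otimes(r-1)}$ is a Hopf
subalgebra of $H$, and $H=\bigoplus_{j=0}^{r-1}Lw^j$.

By Theorem \ref{known}(i),(ii), the antipode of $H$ is
$S=\Ad(v)\circ S_0$, where $v=S_0(u_1)$. Since
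$vS_0(v)^{-1}=S_0(u_1)u_1^{-1}=g_1^{-1}$, we get
$$
S^2=\Ad(g_1^{-1})\circ S_0^2.
$$
Therefore $S^2$ acts as $S_A^{-2}$ on the first factor of $L$ and as
$S_A^2$ on the other factors. So its order on $L$ is $p$. Next,
$S_0^2$ fixes $g_1$ and $w$, so for any $m$ we have
$$
S^{2m}(w^j)=g_1^{-m}w^jg_1^m=c_jw^j,\qquad c_j=g_1^{-m}g_{1+j}^m .
$$
Each $c_j$ is a grouplike element of $L$. For $1\le j\le r-1$ it
equals $1$ if and only if $g^m=1$, i.e. if and only if $N$ divides
$m$. Since $p$ divides $N$, the order of $S^2$ on $H$ is $N$. The
value of the trace is given by Lemma \ref{crit}.
\end{proof}

We can now conclude. If $m$ is coprime to $N$, the trace vanishes by
Corollary \ref{coprime}. Otherwise, let $p$ be a common prime
divisor of $m$ and $N$, and take $H$ from Proposition \ref{general}.
Then $\Tr(S^{2m})$ equals $\dim(H)$ or $\dim(H)/r$, so it is
nonzero. If $N$ is composite and $m=p$, then also $S^{2m}\ne\id$.
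This proves (i). The first statement of (ii) is Corollary \ref{48}.
For the second, take $N=t=p^2$ and $r=m=p$, which gives
$\dim(H)=p^{6p+1}$. Theorem \ref{main1} follows.

\section{Proof of Theorem \ref{main2}}

The trace argument gives a necessary condition for an example. If $H$ is
biperfect, then $S^4=\id$ by Radford's formula \cite{r1}. If it is
also non-semisimple, then by Lemma \ref{trace} the eigenvalues $1$
and $-1$ of $S^2$ have equal multiplicities, as they do for the
parity operator of an exterior algebra. In the usual bosonization of
an exterior algebra the parity comes from a grouplike element. We
will construct a bosonization in which it does not.

\begin{lemma}\label{boson}
Let $H_0$ be a biperfect Hopf algebra. Let
$\mathcal B=\bigoplus_{i\ge 0}\mathcal B_i$ be a finite dimensional
graded Hopf algebra in the category of Yetter-Drinfeld modules over
$H_0$, with $\mathcal B_0=\C$ and $\mathcal B\ne\C$. Then the
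bosonization $H=\mathcal B\#H_0$ (see \cite{r2}) is non-semisimple
and biperfect.
\end{lemma}

\begin{proof}
The Hopf algebra $H$ is graded, with degree zero part $H_0$. Its
part of positive degree is a nonzero nilpotent ideal. Hence $H$ is
not semisimple, and every algebra map $H\to\C$ factors through
$H_0$, so it is the counit.

Let $x\in H$ be grouplike, and let $x_d$ be its nonzero homogeneous
component of highest degree. Then $x\otimes x$ has the nonzero
component $x_d\otimes x_d$ of degree $2d$, while all components of
$\Delta(x)$ have degree at most $d$. Thus $d=0$, so $x\in H_0$ and
$x=1$.
\end{proof}

Recall that an {\em exact factorization} of a finite group $G$ is a
pair of subgroups $G_1,G_2$ with $G=G_1G_2$ and $G_1\cap G_2=1$. It
defines a semisimple Hopf algebra $H(G,G_1,G_2)$ of dimension $|G|$,
called the bicrossproduct.

\begin{theorem}\label{bicross}
(i) (\cite{eggs}) The Hopf algebra $H(G,G_1,G_2)$ is biperfect if
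and only if $G_1$ and $G_2$ are perfect and self-normalizing in $G$.

(ii) (\cite{eggs}) The Mathieu group $M=M_{24}$ has an exact
factorization into the perfect self-normalizing subgroups
$M_1=PSL_2(23)$ and $M_2=\Z_2^4\rtimes A_7$.

(iii) (\cite{bgm}, see also \cite{na}) The categories of finite
dimensional Yetter-Drinfeld modules over $H(G,G_1,G_2)$ and over
$\C[G]$ are equivalent as braided tensor categories.
\end{theorem}

So it suffices to find a group which has both a factorization as in
(i) and a nonzero Yetter-Drinfeld module whose braiding is minus the
flip.

Let $X=M/M_2$. The group $M_1$ acts transitively on $X$, and
$|X|=|M_1|=6072$ is {\bf even}. Let $C\subset\F_2^X$ be the
$M$-submodule of vectors whose coordinates add up to $0$. It
contains the $M$-invariant vector $\one=(1,\dots,1)$.

\begin{lemma}\label{module}
The group $M_1$ has no nonzero invariants in $C^*$. Equivalently,
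the space of $M_1$-coinvariants of $C$ is zero.
\end{lemma}

\begin{proof}
We have $C^*=\F_2^X/\F_2\one$, so an element of $C^*$ is an
unordered pair $\{Y,X\setminus Y\}$ of complementary subsets of $X$.
Being perfect, $M_1$ has no subgroup of index $2$. So if it
preserves such a pair, it preserves $Y$. By transitivity, $Y$ is
empty or equal to $X$, and the pair represents $0$.
\end{proof}

Let $W=C\otimes C^*$, regarded as a module over $M\times M$, with
each copy of $M$ acting on its own factor. Define
$$
G=W\rtimes(M\times M),\qquad G_1=W\rtimes(M_1\times M_2),\qquad
G_2=M_2\times M_1 .
$$

\begin{proposition}\label{factor}
The subgroups $G_1,G_2$ form an exact factorization of $G$, and both
are perfect and self-normalizing.
\end{proposition}

\begin{proof}
By Theorem \ref{bicross}(ii), the subgroups $M_1\times M_2$ and
$M_2\times M_1$ of $M\times M$ are perfect and self-normalizing, and
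they form an exact factorization. Hence $G_1,G_2$ form an exact
factorization of $G$, and $G_2$ is perfect. The group $G_1$ is the
preimage of a self-normalizing subgroup of $G/W$, so it is
self-normalizing.

As a module over $M_1\times 1$, the space $W$ is a direct sum of
copies of $C$. By Lemma \ref{module} its coinvariants vanish, so
$W\subset[G_1,G_1]$. As $G_1/W$ is perfect, so is $G_1$.

Finally, suppose that $es$ normalizes $G_2$, where $e\in W$ and
$s\in M\times M$. Passing to $G/W$, we find that $s\in G_2$. So $e$
normalizes $G_2$, and $[e,G_2]\subset W\cap G_2=1$. In particular,
$e$ is fixed by $1\times M_1$. As a module over this group, $W$ is a
direct sum of copies of $C^*$, so $e$ is trivial by Lemma
\ref{module}. Thus $G_2$ is self-normalizing.
\end{proof}

\begin{proposition}\label{odd}
There is a nonzero finite dimensional Yetter-Drinfeld module $V$
over $\C[G]$ whose braiding is $v\otimes v'\mapsto -v'\otimes v$.
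\end{proposition}

\begin{proof}
Choose $f\in C^*$ with $f(\one)=1$, and put $z=\one\otimes f\in W$.
Let $\chi$ be the character of the abelian group $W$ given by
$$
\chi(c\otimes h)=(-1)^{f(c)h(\one)},\qquad c\in C,\ h\in C^*.
$$
Since $\one$ is $M$-invariant, every conjugate of $z$ in $G$ has the
form $\one\otimes h$ with $h(\one)=1$. Therefore
\begin{equation}\label{minus}
\chi(szs^{-1})=-1\quad\text{for all } s\in G.
\end{equation}

Let $V=\C[G]\otimes_{\C[W]}\chi$ be the induced module. It has the
basis $v_s=s\otimes 1$, $s\in M\times M$. Since $W$ centralizes $z$,
giving $v_s$ the degree $szs^{-1}$ makes $V$ a Yetter-Drinfeld
module. Its braiding sends $v_s\otimes v_t$ to
$$
(szs^{-1})v_t\otimes v_s=\chi(t^{-1}szs^{-1}t)\,v_t\otimes v_s,
$$
which is $-v_t\otimes v_s$ by (\ref{minus}).
\end{proof}

Now let $H_0=H(G,G_1,G_2)$. It is biperfect by Proposition
\ref{factor} and Theorem \ref{bicross}(i). The Nichols algebra of
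the module $V$ of Proposition \ref{odd} is the exterior algebra
$\wedge V$. It is a finite dimensional graded Hopf algebra in the
category of Yetter-Drinfeld modules over $\C[G]$, with degree zero
part $\C$ and degree one part $V\ne 0$. The equivalence of Theorem
\ref{bicross}(iii) carries it to a graded Hopf algebra $\mathcal B$
which satisfies the assumptions of Lemma \ref{boson}. Hence
$\mathcal B\#H_0$ is non-semisimple and biperfect, and Theorem
\ref{main2} follows.

\section{Acknowledgments}

Several ingredients of the constructions come from earlier work. The
formula $\Delta(w)=\Theta(w\otimes w)$ is modeled on the quantum
Weyl group of Kirillov and Reshetikhin \cite{kir}. Here $\Theta$ is
the quasi-$R$-matrix of $U$, and the pair $(\gamma,\Theta)$ is a
twisted automorphism in the sense of Davydov \cite{da}. For recent
related work on twists, and on small Hopf algebras $H$ such that
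neither $H$ nor $H^*$ has the Chevalley property, see Ng and Wang
\cite{nw}. The effect of a twist on the traces of the powers of $S$
was studied by Negron and Ng \cite{nn}. The factorization of
$M_{24}$ and its use for biperfect Hopf algebras are taken from
\cite{eggs}.

\end{document}
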